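\documentclass[twocolumn,pra,aps,amssymb,amsfonts]{revtex4}
\usepackage{times}

\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\cH}{{\cal H}}
\newcommand{\id}{\openone}

\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the subadditivity of $q$-entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audenaert showed that a bipartite quantum state $\rho$ and its reductions satisfy
$\|\rho_1\|_q+\|\rho_2\|_q\le 1+\|\rho\|_q$ for $q>1$, and deduced that the
$q$-entropies are subadditive. I derive the norm inequality, with no auxiliary lemma,
by expanding one tensor product of positive matrices and applying H\"older's inequality once.
The argument also identifies the cases of equality: they are the product states with a pure factor.
\end{abstract}
\maketitle

This Note gives a short proof of Audenaert's inequality \cite{audenaert} between the
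Schatten norms of a bipartite state and of its two reductions.
Let $\cH_1$ and $\cH_2$ be finite-dimensional Hilbert spaces, and let $\rho$ be a state on
$\cH_1\otimes\cH_2$, that is, a positive semi-definite matrix of trace 1.
Its reductions $\rho_1=\trace_2\rho$ and $\rho_2=\trace_1\rho$ are the states determined by
$$
\trace[\rho_1X]=\trace[\rho(X\otimes\id)],\quad
\trace[\rho_2Y]=\trace[\rho(\id\otimes Y)]
$$
for all $X$ and $Y$. For $A\ge0$, write $\|A\|_q=(\trace[A^q])^{1/q}$.

\begin{theorem}[Audenaert]
Let $q>1$. Every state $\rho$ on $\cH_1\otimes\cH_2$ satisfies
\begin{equation}\label{eq:main}
\|\rho_1\|_q+\|\rho_2\|_q\le 1+\|\rho\|_q .
\end{equation}
\end{theorem}

Its main application is to the $q$-entropies \cite{tsallis},
$$
S_q(\rho)=\frac{1-\trace[\rho^q]}{q-1}.
$$

\begin{theorem}[Audenaert]
Let $q>1$. Every state $\rho$ on $\cH_1\otimes\cH_2$ satisfies
\begin{equation}\label{eq:sub}
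S_q(\rho)\le S_q(\rho_1)+S_q(\rho_2).
\end{equation}
\end{theorem}

It was noted in \cite{audenaert} that product states with a pure factor give equality in
(\ref{eq:main}). I show at the end that these states, and no others, give equality in either Theorem.

Raggio \cite{raggio} conjectured Theorem 2 and proved its classical version.
Audenaert's proof of Theorem 1 represents the norms of the reductions by dual matrices $X$ and $Y$.
It then needs a matrix $Z\ge X\otimes\id+\id\otimes Y-\id$ of dual norm 1.
This is built from the positive part of the right-hand side, whose norm is estimated by a
convexity lemma for vectors and a corollary for matrices.
The recent extension of (\ref{eq:main}) to arbitrary matrices by Costa Rico and Wolf \cite{ricowolf}
goes through the same lemma, and I know of no earlier proof that avoids it.

The use of $X$ and $Y$ below is Audenaert's. The new observation is that $Z=X\otimes Y$ will do.
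Its norm factorises, so nothing is left to estimate.
The underlying inequality $(1-x)(1-y)\ge0$ on $[0,1]^2$ is of course classical.
Applied to the swap operators on two copies of $\rho$, the same kind of positivity gives the case
$q=2$ of Theorem 2, an instance of Rains' shadow inequalities \cite{rains,morelli}.

\bigskip

Throughout the proofs, $p=q/(q-1)$ is the exponent conjugate to $q$.
The only result quoted is H\"older's inequality \cite{bhatia}:
\begin{equation}\label{eq:holder}
\trace[AB]\le\|A\|_q\|B\|_p\qquad\mbox{for }A,B\ge0.
\end{equation}

\medskip

\textit{Proof of Theorem 1.}
Put
$$
X=(\rho_1/\|\rho_1\|_q)^{q-1},\qquad Y=(\rho_2/\|\rho_2\|_q)^{q-1}.
$$
Then $\trace[\rho_1X]=\|\rho_1\|_q$, $\trace[\rho_2Y]=\|\rho_2\|_q$ and
$\trace[X^p]=\trace[Y^p]=1$.
The last relations give $0\le X,Y\le\id$ and $\|X\otimes Y\|_p=1$.
Hence $(\id-X)\otimes(\id-Y)\ge0$, and by (\ref{eq:holder}),
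\begin{eqnarray}
0&\le&\trace\big[\rho\,\big((\id-X)\otimes(\id-Y)\big)\big]\nonumber\\
&=&1-\|\rho_1\|_q-\|\rho_2\|_q+\trace[\rho(X\otimes Y)]\nonumber\\
&\le&1-\|\rho_1\|_q-\|\rho_2\|_q+\|\rho\|_q.\label{eq:chain}
\end{eqnarray}
\qed

The passage to Theorem 2 is the two-term majorisation argument of \cite{audenaert},
written here directly in terms of convexity.

\medskip

\textit{Proof of Theorem 2.}
Let $a=\|\rho_1\|_q$, $b=\|\rho_2\|_q$ and $t=a+b-1$.
Since $a,b\le1$, both lie in $[t,1]$. Their sum is $1+t$, so for some $\lambda\in[0,1]$,
$$
a=\lambda+(1-\lambda)t,\qquad b=(1-\lambda)+\lambda t.
$$
The function $\phi(s)=\max(s,0)^q$ is convex and non-decreasing, and $t\le\|\rho\|_q$ by Theorem 1.
Therefore
\begin{equation}\label{eq:power}
a^q+b^q\le 1+\phi(t)\le 1+\|\rho\|_q^q,
\end{equation}
and rearranging gives (\ref{eq:sub}).
\qed

Both Theorems are now proved. It remains to find the cases of equality.

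\medskip

\textit{Cases of equality.}
First recall the standard proof of (\ref{eq:holder}), which shows when it is tight.
Normalise so that $\|A\|_q=\|B\|_p=1$.
Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues
$\alpha_i$ and $\beta_j$.
The weights $w_{ij}=|\langle u_i,v_j\rangle|^2$ sum to 1 over each index, so Young's inequality gives
$$
\trace[AB]=\sum_{i,j}w_{ij}\alpha_i\beta_j
\le\sum_{i,j}w_{ij}\Big(\frac{\alpha_i^q}{q}+\frac{\beta_j^p}{p}\Big)=1.
$$
Equality forces $\alpha_i^q=\beta_j^p$ whenever $w_{ij}\neq0$.
Then $\langle u_i,(A^q-B^p)v_j\rangle=0$ for all $i$ and $j$, so $A^q=B^p$.

Now suppose that (\ref{eq:main}) is an equality. Then so is the last step of (\ref{eq:chain}),
and $\rho^q$ is proportional to $X^p\otimes Y^p$, hence to $(\rho_1\otimes\rho_2)^q$.
Taking $q$-th roots and comparing traces gives $\rho=\rho_1\otimes\rho_2$.
Thus $\|\rho\|_q=ab$, and the equality reads $(1-a)(1-b)=0$.
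A state has $q$-norm 1 exactly when it is pure, so one of the factors is pure.

If (\ref{eq:sub}) is an equality, then (\ref{eq:power}) gives $\phi(t)=\|\rho\|_q^q>0$.
Hence $t=\|\rho\|_q$, which is equality in (\ref{eq:main}).
Conversely, for a product state with a pure factor, the pair $(a,b)$ equals $(1,\|\rho\|_q)$
up to order, and both inequalities are equalities.
\qed

The proofs apply unchanged to density operators on separable Hilbert spaces, since $X$ and $Y$
are bounded and every operator diagonalised above is compact.
They do not apply to continuous distributions, for which subadditivity fails when $q>2$
\cite{bercovici}. As in \cite{audenaert}, the step that breaks down is the one from
$\|X\|_p=1$ to $X\le\id$.

\end{document}
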